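\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\newcommand{\lk}{\mathrm{link}}
\newcommand{\st}{\mathrm{star}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\gp}[1]{\langle #1 \rangle}
\newcommand{\Z}{\mathbb{Z}}

\title{Virtual factors, right-angled Coxeter groups, and commensurability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study when a right-angled Coxeter group $C(\Gamma)$ is commensurable to some right-angled Artin group. We prove that, if it is, then any two non-adjacent vertices of $\Gamma$ are separated by a \emph{virtual factor}. For \emph{rigid} graphs, a Coxeter counterpart of the graphs defining right-angled Artin groups with finite outer automorphism groups, we give a complete answer in every dimension. It involves an integrality condition on Euler characteristics, and it yields right-angled Coxeter groups that are quasi-isometric to a right-angled Artin group but commensurable to none. Finally, we show that, for arbitrary graphs, the question contains the whole commensurability classification of right-angled Artin groups.
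\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a finite graph. The \emph{right-angled Artin group} $A(\Gamma)$ is generated by the vertices of $\Gamma$, subject to the relations saying that adjacent vertices commute. Its quotient by the squares of the generators is the \emph{right-angled Coxeter group} $C(\Gamma)$. Davis and Januszkiewicz proved that each group of the first family is \emph{commensurable} to a group of the second, meaning that the two have isomorphic finite-index subgroups \cite{DJ}. The converse fails, which leads to the following problem, stated for instance in \cite[Question~1.1]{Gen}.

\begin{question}\label{q:main}
For which graphs $\Gamma$ is $C(\Gamma)$ commensurable to some right-angled Artin group?
\end{question}

Most of what is known concerns triangle-free graphs and the weaker relation of quasi-isometry. In this setting, planar graphs are understood \cite{NT,DL}, as are the groups quasi-isometric to right-angled Artin groups of trees \cite{Cas}. Finite-index right-angled Artin subgroups are constructed in \cite{DL,CE}. The most systematic study is \cite{CDEK}, which combines several constructions and several obstructions in order to settle the quasi-isometric question for triangle-free graphs with at most ten vertices. In arbitrary dimension, obstructions come from divergence and from boundaries \cite{Beh,CL,CKR,Mu}. All these obstructions are quasi-isometry invariants, so they cannot distinguish Question~\ref{q:main} from its quasi-isometric analogue.

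Our first result is a necessary condition that applies to every graph. All our subgraphs are induced. Given $S \subset \Gamma$, let $S^\perp$ be the set of the vertices adjacent to all the vertices of $S$, and set $\st(S):=S \cup S^\perp$. Let $\partial S$ be the set of the vertices outside $S$ with a neighbour in $S$. Let $S^\infty$ be obtained from $S$ by deleting its \emph{cone vertices}, i.e.\ those adjacent to all the other vertices of $S$. Thus $\gp{S^\infty}$ has finite index in $\gp{S} \leq C(\Gamma)$. Following \cite{MRT}, we call $S$ a \emph{virtual factor} if $(S^\infty)^\perp$ is not a clique.

\begin{thm}\label{thm:Sep}
Assume that $C(\Gamma)$ is commensurable to a right-angled Artin group; or that $\Gamma$ is triangle-free and that $C(\Gamma)$ is one-ended and quasi-isometric to a right-angled Artin group. Then any two non-adjacent vertices of $\Gamma$ are separated by a virtual factor.
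\end{thm}

For triangle-free graphs that do not split into two substantial pieces, it follows that the \emph{coarse near doubles} of \cite{CDEK} are the only examples. A vertex $s$ is a \emph{satellite} of a vertex $t \neq s$ if $\lk(s) \subset \lk(t)$.

\begin{cor}\label{cor:Satellite}
Let $\Gamma$ be a triangle-free graph such that $C(\Gamma)$ is one-ended and no virtual factor separates two edges. Then $C(\Gamma)$ is quasi-isometric to a right-angled Artin group if and only if the vertices that are not satellites form a clique.
\end{cor}

A right-angled Artin group always splits over the link of a vertex, with the star on one side. Our main result concerns the graphs all of whose separating virtual factors are of this unavoidable kind.

\begin{definition}\label{def:Rigid}
A graph $\Gamma$ is \emph{rigid} if the following holds for every virtual factor $S$ that separates $\Gamma$. Setting $L:=S^\infty$, $F:=L^\perp$ and $O:= \Gamma \setminus (F \cup L)$, the graph $F$ has no induced square, $O$ is non-empty and connected, and $(\partial O)^\infty = L$.

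Such an $F$ is a \emph{panel}, and $F^\circ := F \setminus \partial O$ is its \emph{interior}. We denote by $K$ the set of the vertices that lie in the interior of no panel. A family of panels is \emph{concentrated} if the star of each member contains $K$ and all the other members.
\end{definition}

Let $\chi(F):= \sum_c (-1/2)^{|c|}$, where $c$ runs over the cliques of $F$, including the empty one. This is the Euler characteristic of $C(F)$.

\begin{thm}\label{thm:Rigid}
Let $\Gamma$ be a rigid graph, and consider the condition
\begin{center}
$(\ast)$ \quad $K$ is a clique and every panel is chordal.
\end{center}
\begin{itemize}
	\item[(1)] $C(\Gamma)$ is commensurable to a right-angled Artin group if and only if $(\ast)$ holds and the panels $F$ such that $2^{|F \cap K|}\chi(F) \notin \Z$ form a concentrated family.
	\item[(2)] $C(\Gamma)$ is virtually a right-angled Artin group if and only if $(\ast)$ holds and the panels $F$ containing a clique of size $>|F \cap K|$ form a concentrated family.
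	\item[(3)] If $(\ast)$ holds, then $C(\Gamma)$ is quasi-isometric to a right-angled Artin group. The converse holds if $\Gamma$ is triangle-free.
\end{itemize}
\end{thm}

Here is a concrete case. Given a graph $\Pi$ and integers $m_v \geq 1$ indexed by its vertices, the \emph{blow-up} $\Pi(m)$ is obtained by replacing each $v$ with a class of $m_v$ pairwise non-adjacent vertices, and each edge with a complete bipartite graph. When all the $m_v$ equal $2$, one recovers the group shown in \cite{DJ} to be commensurable to $A(\Pi)$.

\begin{cor}\label{cor:Parity}
Let $\Pi$ be a graph with at least two vertices such that $\mathrm{Out}(A(\Pi))$ is finite. Then $C(\Pi(m))$ is commensurable to a right-angled Artin group if and only if $\{ v \mid m_v \text{ is odd} \}$ is a clique. It is quasi-isometric to a right-angled Artin group as soon as $\{v \mid m_v=1\}$ is a clique. It is never virtually a right-angled Artin group.
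\end{cor}

Almost every graph $\Pi$ satisfies this assumption \cite{CF}. For a pentagon with multiplicities $3,2,3,2,2$, we get a triangle-free graph on twelve vertices whose Coxeter group is quasi-isometric to a right-angled Artin group but commensurable to none. We are not aware of an earlier example. The closest result is due to Escalier and Horbez \cite{EH}, who classify graph products of infinite groups up to commensurability when \emph{both} graphs have no transvections and no partial conjugations. Here, nothing is assumed about the right-angled Artin group.

We do not answer Question~\ref{q:main} for all graphs. Our last theorem shows what such an answer would have to contain.

\begin{thm}\label{thm:Universal}
From two non-empty graphs $\Lambda_1, \Lambda_2$, one can explicitly construct a graph $\Gamma$ on $2|\Lambda_1|+2|\Lambda_2|+64$ vertices such that $C(\Gamma)$ is commensurable to some right-angled Artin group if and only if $A(\Lambda_1)$ and $A(\Lambda_2)$ are commensurable to each other.
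\end{thm}

\paragraph{About the proofs.} Given two non-adjacent vertices $s,t$, the image of the line $\gp{s,t}$ in the right-angled Artin group is cut by a hyperplane. Using centralisers, we place this hyperplane near a parabolic subgroup of $C(\Gamma)$. Theorem~\ref{thm:Sep} then follows from Section~\ref{section:Coarse}, where coarse separation by a parabolic subgroup is converted into separation in $\Gamma$.

For Theorem~\ref{thm:Rigid}, the main point is the integrality condition. We attach to each element of $C(\Gamma)$ its position with respect to every hyperplane of the right-angled Artin group. Only finitely many elements can share the same position. But comparing Euler characteristics shows that, inside a non-integral panel, one can always move without changing position. Two such panels that do not commute would allow infinitely many moves. Theorem~\ref{thm:Universal} relies on a similar infinite sequence of moves, which exists as soon as $A(\Lambda_1)$ and $A(\Lambda_2)$ are not commensurable.

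\section{Preliminaries on graph products}\label{section:GP}

Unless they are Cayley graphs or trees, our graphs are finite. The empty graph is a clique. A graph is \emph{irreducible} if it is not a join. We write $Z_G(\cdot)$ for centralisers, and $X \asymp Y$ when $X$ and $Y$ are at finite Hausdorff distance.

The \emph{graph product} of non-trivial groups $G_u$ indexed by the vertices of a graph is the quotient of their free product that makes adjacent vertex-groups commute. Every element $g$ is represented by a reduced word, unique up to shuffling commuting syllables. The vertices that appear in it form the \emph{support} $\supp(g)$. A \emph{first} (resp.\ \emph{last}) \emph{letter} of $g$ is one with which some reduced word for $g$ begins (resp.\ ends).

\paragraph{Parabolic subgroups.} A subgraph $S$ generates a retract $\gp{S}$. Such subgroups are \emph{standard}, and their conjugates are \emph{parabolic}. The following facts can be found in \cite[Section~3]{AM}.

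\begin{lemma}\label{lem:Parabolic}
We have $\gp{S} \cap \gp{T} = \gp{S \cap T}$, and the normaliser of $\gp{S}$ is $\gp{\st(S)}$. If $y \gp{T} y^{-1} \leq \gp{S}$, or if $T$ is a single vertex and $y \gp{T} y^{-1} \cap \gp{S} \neq \{1\}$, then $T \subset S$ and $y \in \gp{S} \cdot \gp{\st(T)}$.
\end{lemma}

We also use freely some classical properties of $C(\Gamma)$, see \cite{Davis}. Its finite subgroups are conjugate into subgroups generated by cliques. It is virtually $\Z$ exactly when $\Gamma^\infty$ has two vertices, virtually free exactly when $\Gamma$ is chordal, and one-ended exactly when $\Gamma$ is not a clique and has no separating clique.

\paragraph{Centralisers.} They are described as follows.

\begin{prop}[\cite{Ser,Bar}]\label{prop:Centraliser}
Let $g$ be a cyclically reduced element of a graph product. Write $\supp(g)=F_1 \ast \cdots \ast F_k$ with the $F_i$ irreducible, and $g=g_1 \cdots g_k$ with $g_i \in \gp{F_i}$. The centraliser of $g$ is
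$$Z_{\gp{F_1}}(g_1) \times \cdots \times Z_{\gp{F_k}}(g_k) \times \gp{\supp(g)^\perp},$$
and $Z_{\gp{F_i}}(g_i)$ is infinite cyclic whenever $|F_i| \geq 2$.
\end{prop}

We call the $g_i$ the \emph{factors} of $g$, we say that $g$ is \emph{irreducible} if $k=1$, and we extend both notions by conjugation. An element that commutes with $g$ commutes with its factors. In a right-angled Artin group, $g$ and $g^n$ have the same centraliser for $n \neq 0$. The same holds for $g$ in the commutator subgroup of a right-angled Coxeter group, since then $|F_i| \geq 2$ for every $i$.

By \cite{DKR}, the centraliser of any subset of a right-angled Artin group is the direct product of a free abelian group and a parabolic subgroup. Hence:

\begin{fact}\label{fact:DKR}
In a right-angled Artin group, a centraliser with trivial centre is parabolic.
\end{fact}

\paragraph{Changing vertex-groups.} Two groups are \emph{strongly commensurable} if they have isomorphic subgroups of the same finite index.

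\begin{lemma}\label{lem:Change}
Consider a graph product of finitely generated groups.
\begin{itemize}
	\item[(i)] Replacing the vertex-groups with strongly commensurable groups yields a strongly commensurable group.
	\item[(ii)] Replacing them with biLipschitz equivalent groups yields a biLipschitz equivalent group.
	\item[(iii)] Let $H \leq G_u$ have index $n$. Its preimage under the retraction onto $G_u$ is the graph product obtained by gluing $n$ copies of the graph along $\st(u)$ and replacing $G_u$ with $H$ (deleting $u$ if $H$ is trivial).
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) is \cite[Theorem~1]{JS}. For (ii), apply biLipschitz bijections fixing $1$ to each syllable of a reduced word. For (iii), apply Bass-Serre theory to the splitting over $\gp{\lk(u)}$ having $\gp{\st(u)}$ as a factor.
\end{proof}

Applying (iii) to the vertices of a clique one after the other gives:

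\begin{fact}\label{fact:Double}
Let $K \subset \Gamma$ be a clique. The kernel of $C(\Gamma) \to \gp{K}$ is a right-angled Coxeter group $C(\tilde{\Gamma})$. The vertices of $\tilde{\Gamma}$ are the elements $kak^{-1}$ with $k \in \gp{K}$ and $a \in \Gamma \setminus K$, and its edges are the $\gp{K}$-conjugates of the edges of $\Gamma \setminus K$.
\end{fact}

\paragraph{Hyperplanes.} The Cayley graphs of $A(\Delta)$ and $C(\Gamma)$ are median, and the cosets of standard subgroups are convex. In particular, such cosets admit nearest-point projections, and a finite family of pairwise intersecting ones has a common vertex.

An element of $A=A(\Delta)$ is \emph{elementary} if it is a conjugate $z= \alpha v \alpha^{-1}$ of a generator. Set $Y_z := \alpha \gp{\st(v)}$, and let $\pi_z : A \to \Z$ be the projection onto the line $\alpha \gp{v}$. Up to an additive constant, which we fix once and for all, $\pi_z$ depends only on $z$. It varies only along edges of $Y_z$. The hyperplanes \emph{dual to $z$} are those delimiting the halfspaces $\{\pi_z \leq k\}$; they are at finite Hausdorff distance from $\alpha \gp{\lk(v)}$. Every hyperplane is dual to a unique elementary element, so
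\begin{equation}\label{eq:Distance}
d(\beta,\gamma) = \sum_{z} |\pi_z(\beta)- \pi_z(\gamma)| \quad \text{for all } \beta,\gamma \in A.
\end{equation}
The \emph{$z$-exponent} of an element of $Z_A(z) = \gp{z} \times \alpha \gp{\lk(v)} \alpha^{-1}$ is its first coordinate. By Proposition~\ref{prop:Centraliser}:

\begin{fact}\label{fact:Exponent}
If $h \in Z_A(z)$ has non-zero $z$-exponent, then $Z_A(h) \leq Z_A(z)$.
\end{fact}

\paragraph{Sides.} Let $R$ be a non-empty subset of a Cayley graph $X$, and let $X_n$ be the subgraph induced by the vertices at distance $\geq n$ from $R$. A \emph{side} of $R$, also known as a filtered end, is a decreasing sequence $(U_n)$ where $U_n$ is a component of $X_n$. A quasi-isometry $\Phi$ such that $\Phi(R) \asymp R'$ induces a natural bijection between the sides of $R$ and those of $R'$. A function that is constant along all the edges far enough from $R$ has a well-defined value on each side.

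We say that $R$ \emph{cuts} a bi-infinite quasi-geodesic if the distance to $R$ tends to infinity along both ends and if these ends define distinct sides. This property is preserved by quasi-isometries. We will use the following consequence of the pigeonhole principle.

\begin{fact}\label{fact:Diverge}
Let $H$ be a subgroup of a finitely generated group and let $g,y$ be two elements. Either $g^k \in yHy^{-1}$ for some $k \neq 0$, or $d(g^k,yH) \to \infty$ as $|k| \to \infty$.
\end{fact}

\section{Coarse separation by parabolic subgroups}\label{section:Coarse}

In this section, we fix $W=C(\Gamma)$, its Cayley graph $X$ and a subgraph $P \subset \Gamma$, and we describe the sides of $\gp{P}$. The method is to filter $X$ by the distance to $\gp{P}$. It is a relative version of the filtration used to compute the ends of Coxeter groups \cite[Chapter~8]{Davis}.

\subsection{Plateaux and exits}

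Every $x \in W$ can be written uniquely as $x=pw$, where $p \in \gp{P}$ and $w$ has no first letter in $P$. The \emph{height} of $x$ is $d(x,\gp{P})=|w|$. Let $D_x$ be the clique of the last letters of $w$, and set
$$H_x := P \cap \supp(w)^\perp, \qquad S_x := H_x \ast D_x.$$
Right multiplication by a generator lowers the height if this generator is in $D_x$, preserves $w$ if it is in $H_x$, and raises the height otherwise. Notice that
\begin{equation}\label{eq:Sx}
S^\infty \subset H_x \subset P \quad \text{for every } S \subset S_x.
\end{equation}
The \emph{plateau} of $x$ is $x \gp{H_x}$. It is the component of $x$ in its level set, and the sets $H_x$ and $D_x$ are constant on it.

Let $C$ be a component of $\Gamma \setminus S_x$. The \emph{exit} defined by $(x,C)$ is the set of edges
$$\{ \{y,yc\} \mid y \in x \gp{H_x \cap \partial C}, \ c \in C\}.$$
Every edge whose endpoints have different heights belongs to exactly one exit. We also let $\Omega(x,C)$ be the set of the elements $yu$ such that $y \in x \gp{\partial C}$, $u \neq 1$, and all the first letters of $u$ lie in $C$.

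Fix $n \geq 0$ and a component $U$ of $X_n$, the subgraph of the vertices of height $\geq n$.

\begin{lemma}\label{lem:Tree}
Each exit from a plateau of height $n$ leads to a single component of $X_{n+1}$. Let $T_U$ be the bipartite graph whose vertices are the plateaux of height $n$ and the components of $X_{n+1}$ contained in $U$, and whose edges are the exits between them. Then $T_U$ is a tree, and the edge defined by $(x,C)$ splits $U$ into $U \cap \Omega(x,C)$ and its complement.
\end{lemma}

\begin{proof}
Let $y \in x\gp{H_x \cap \partial C}$. If $c,c' \in C$ are adjacent, then $yc, ycc', yc'$ is a path in $X_{n+1}$. If $a \in H_x \cap \partial C$ and if $c \in C$ is adjacent to $a$, then $yc$ and $yac=yca$ are adjacent in $X_{n+1}$. As $C$ is connected, the first assertion follows. The graph $T_U$ is connected because $U$ is.

Write an element outside $x \gp{\partial C}$ as $yu$, where $y \in x \gp{\partial C}$ and $u$ has no first letter in $\partial C$. The first letters of $u$ form a clique, so either all or none of them lie in $C$. For two adjacent elements outside $x\gp{\partial C}$, the two words $u$ share a first letter. Therefore the edges with exactly one endpoint in $\Omega(x,C)$ are the edges $\{y,yc\}$ with $y \in x \gp{\partial C}$ and $c \in C$.

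Now, $\gp{\partial C} = \gp{H_x \cap \partial C} \times \gp{D_x \cap \partial C}$, and a non-trivial element of the second factor lowers the height. So, among these edges, those contained in $U$ are exactly the edges of the exit. Hence every edge of $T_U$ disconnects it, in the way described.
\end{proof}

\begin{lemma}\label{lem:Visual}
Let $x \in W$ and let $C$ be a component of $\Gamma \setminus S_x$.
\begin{itemize}
	\item[(i)] If the plateau of $x$ has at least two exits, then $\partial C$ separates $\Gamma$.
	\item[(ii)] Let $s,t$ be two non-adjacent vertices. If $\Omega(x,C)$ contains one end of a coset of $\gp{s,t}$ and its complement contains the other, then $\partial C$ separates $s$ and $t$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), either $\Gamma \setminus S_x \neq C$ or $H_x \not\subset \partial C$. In both cases, $C \cup \partial C \neq \Gamma$.

In (ii), the line contains an edge entering $\Omega(x,C)$, say $\{y,ys\}$ with $y \in x \gp{\partial C}$ and $s \in C$. The ray $ys,yst,\ldots$ lies in $\Omega(x,C)$. If $t \in C$, so does the ray $yt,yts, \ldots$; and, if $t \in \partial C$, so does the ray $yts,ytst,\ldots$ Hence $t \notin C \cup \partial C$.
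\end{proof}

\begin{cor}\label{cor:Cut}
If $\gp{P}$ has at least two sides, then $\Gamma$ is separated by some $S$ with $S^\infty \subset P$. If $\gp{P}$ cuts a coset of $\gp{s,t}$, then there exist $x \in W$ and a component $C$ of $\Gamma \setminus S_x$ such that $\partial C$ separates $s$ and $t$.
\end{cor}

\begin{proof}
Given two distinct sides, let $U$ be their last common term. Their next terms are two distinct vertices of $T_U$, and the path between them passes through a plateau. Apply Lemma~\ref{lem:Visual} to an exit on this path, and use (\ref{eq:Sx}).
\end{proof}

\subsection{Closed pairs}

A pair $F=\{a,b\}$ of non-adjacent vertices is \emph{closed} if $((F^\perp)^\infty)^\perp \subset \st(F)$. The next lemma exploits the same feature of projections onto lines as the compliant cycles of \cite{CDEK}.

\begin{lemma}\label{lem:Closed}
Let $F=\{a,b\}$ be a closed pair and $P:=\st(F)$. Assume that some Lipschitz map $\psi : W \to \Z$ is unbounded on $\gp{F}$ and constant along all the edges far enough from $\gp{P}$. Then:
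\begin{itemize}
	\item[(i)] the virtual factor $F^\perp$ separates $a$ and $b$;
	\item[(ii)] if $\gp{P}$ cuts a coset of $\gp{s,t}$, then a virtual factor separates $s$ and $t$.
\end{itemize}
\end{lemma}

\begin{proof}
We first observe that, if $x=pw$ has positive height, then $S_x$ contains neither $F$ nor $F^\perp$. Indeed, if $T$ is one of these two subgraphs and $T \subset S_x$, then $T^\infty \subset H_x$. Hence $\supp(w) \subset (T^\infty)^\perp \subset P$, and $w=1$.

Assume that (i) fails. Then some component $C_0$ of $\Gamma \setminus P$ satisfies $F \subset \partial C_0$. The element $g:=ab$ stabilises the exit defined by $(1,C_0)$, hence a component of $X_1$. We claim that, if $g$ stabilises a component $U$ of $X_n$ with $n \geq 1$, then it stabilises a component of $X_{n+1}$.

Consider the action of $g$ on $T_U$. It does not fix a plateau $x\gp{H_x}$, since $F \not\subset H_x$. Suppose that it is loxodromic, and let $(x,C)$ define an edge of its axis. Fix $y \in U$. Up to inverting $g$, we have $g^ky \in \Omega(x,C)$ and $g^{-k}y \notin \Omega(x,C)$ for every large $k$. Since $F \not\subset \partial C$, both ends of $\gp{F}$ move away from $x \gp{\partial C}$, by Fact~\ref{fact:Diverge}. So $\Omega(x,C)$ separates the two ends of $\gp{F}$. By Lemma~\ref{lem:Visual}, $\partial C$ separates $a$ and $b$. This forces $F^\perp \subset \partial C \subset S_x$, a contradiction. Therefore $g$ fixes a vertex of $T_U$ that is a component of $X_{n+1}$, as claimed.

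Consequently, for $n$ as large as we want, some orbit $\gp{g}y$ lies in one component of $X_n$. The map $\psi$ is constant on such an orbit, hence bounded on $\gp{F}$. This contradiction proves (i).

For (ii), let $x$ and $C$ be given by Corollary~\ref{cor:Cut}. We have $F \not\subset \partial C$: this follows from our first observation if $x$ has positive height, and from (i) otherwise. As $(\partial C)^\infty$ lies in $F \ast F^\perp$ and has no cone vertex, it lies in $F^\perp$. So $\partial C$ is a virtual factor.
\end{proof}

\section{Separation by virtual factors}\label{section:Sep}

We now prove Theorem~\ref{thm:Sep}. Let $W=C(\Gamma)$ and $A=A(\Delta)$, and let $\Phi : W \to A$ be a quasi-isometry.

\begin{definition}
Let $z= \alpha v \alpha^{-1}$ be elementary, let $y \in W$, and let $F \subset \Gamma$ be a subgraph that is not a clique. The pair $(y,F)$ \emph{locates} $z$ if one of the following conditions holds:
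\begin{itemize}
	\item[(I)] $\Phi(y \gp{F^\perp}) \asymp \alpha \gp{\lk(v)}$;
	\item[(II)] $F$ is a closed pair, $\Phi(y \gp{\st(F)}) \asymp Y_z$, and $\pi_z \circ \Phi$ is unbounded on $y \gp{F}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:Criterion}
Let $s,t$ be two non-adjacent vertices and let $(y,F)$ locate $z$. Assume that a hyperplane dual to $z$ cuts $\Phi(\gp{s,t})$. In case (II), assume also that $F=\{s,t\}$ or that no non-trivial power of $st$ lies in $y \gp{\st(F)} y^{-1}$. Then a virtual factor separates $s$ and $t$.
\end{lemma}

\begin{proof}
In case (I), $\gp{F^\perp}$ cuts $y^{-1} \gp{s,t}$. Corollary~\ref{cor:Cut} and (\ref{eq:Sx}) give a subgraph $S$ separating $s$ and $t$ such that $S^\infty \subset F^\perp$. This is a virtual factor.

In case (II), Lemma~\ref{lem:Closed} applies to $\psi(x):= \pi_z(\Phi(yx))$. If $F=\{s,t\}$, use its first item. Otherwise, both ends of $\gp{s,t}$ move away from $y \gp{\st(F)}$. Since our hyperplane lies in $Y_z$, this coset cuts $\gp{s,t}$, and we use the second item.
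\end{proof}

\subsection{Commensurable groups}\label{section:Comm}

In this subsection, $G$ is a finite-index subgroup of both $W$ and $A$. We may assume that $G \leq [W,W]$. We take for $\Phi$ a $G$-equivariant quasi-isometry that extends the identity of $G$. Thus $\Phi(yH) \asymp \alpha H'$ whenever $G \cap yHy^{-1}$ and $G \cap \alpha H' \alpha^{-1}$ share a finite-index subgroup.

A \emph{proxy} of an elementary element $z$ is an element $h \in G \cap Z_A(z)$ that is irreducible in $W$, has non-zero $z$-exponent, and satisfies $Z_G(h)=Z_G(z)$.

\begin{lemma}\label{lem:Proxy}
Every elementary element $z$ has a proxy. If $h$ is a proxy of $z$ and if $y^{-1}hy$ is cyclically reduced in $W$ with support $F$, then $(y,F)$ locates $z$.
\end{lemma}

\begin{proof}
Choose $n \geq 1$ such that $z^n$ and all its factors in $W$ belong to $G$. These factors commute with $z$, and one of them, say $h$, has non-zero $z$-exponent. We have $Z_G(z) = Z_G(z^n) \leq Z_G(h)$, and the reverse inclusion is Fact~\ref{fact:Exponent}. So $h$ is a proxy.

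Now let $h,y,F$ be as in the statement. If $F$ is a closed pair, then $Z_W(h)$ has finite index in $y \gp{\st(F)} y^{-1}$ and $\pi_z$ is unbounded on $\gp{h}$. So (II) holds.

Otherwise, set $L:=(F^\perp)^\infty$ and $E:=L^\perp \supset F$. The group $\gp{E}$ is not virtually cyclic, since otherwise $F=E^\infty$ would be a closed pair. On the other hand, $E \cap F^\perp$ is a clique, so the centraliser of $y^{-1}hy$ in $\gp{E}$ is virtually cyclic. Hence some $h' \in G \cap y \gp{E} y^{-1}$ does not commute with $h$, and therefore does not commute with $z$.

The group $M:=G \cap y \gp{L} y^{-1}$ commutes with $h$, hence with $z$, and it commutes with $h'$. By Fact~\ref{fact:Exponent}, its elements have zero $z$-exponent. As $\gp{h} \times M$ has finite index in $Z_G(h)=Z_G(z)$, we deduce that $M$ has finite index in $\alpha \gp{\lk(v)} \alpha^{-1}$. So (I) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sep} for commensurable groups.]
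Let $s,t$ be two non-adjacent vertices and let $g \in G$ be a non-trivial power of $st$. Up to conjugating the basis of $A$, we assume that $g$ is cyclically reduced in $A$. If $v^{\pm 1}$ is a first letter of $g$, then the hyperplane containing the edge $\{1,v^{\pm 1}\}$ cuts $\gp{g}$, hence $\Phi(\gp{s,t})$. Indeed, it crosses a geodesic line through the powers of $g$, and no non-trivial power of $g$ lies in $\gp{\lk(v)}$.

First, assume that the support in $\Delta$ of some factor of $g$ has at least two vertices. Choose $v^{\pm 1}$ among the first letters of this factor. Then no non-trivial power of $g$ commutes with $v$, so both ends of $\gp{g}$ move away from $Y_v$. We conclude by Lemmas~\ref{lem:Proxy} and~\ref{lem:Criterion}.

Otherwise, $g=v_1^{k_1} \cdots v_r^{k_r}$ for pairwise adjacent vertices $v_i$ and non-zero integers $k_i$. Choose $n$ such that all the $v_i^n$ belong to $G$. They lie in $Z_W(g)= \gp{st} \times \gp{\{s,t\}^\perp}$, and $g^n$ is a product of their powers. So some $v_i^n$ has a non-trivial power of $st$ as a factor in $W$. Hence $Z_G(v_i) \leq Z_G(g)$, and $g$ is a proxy of $v_i$ by Fact~\ref{fact:Exponent}. Thus $(1,\{s,t\})$ locates $v_i$, and Lemma~\ref{lem:Criterion} applies again.
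\end{proof}

\begin{ex}
The flat braid group $\mathrm{FB}_n$ studied in \cite{Gen} is defined by the graph with vertices $\sigma_1, \ldots, \sigma_{n-1}$ in which $\sigma_i$ and $\sigma_j$ are adjacent when $|i-j| \geq 2$. Let $n \geq 9$. A subgraph $S$ separating $\sigma_4$ and $\sigma_5$ contains their common neighbours $\sigma_1,\sigma_2,\sigma_7, \ldots, \sigma_{n-1}$, and one of $\sigma_3,\sigma_6$. Then $(S^\infty)^\perp$ has at most one vertex. So this graph fails the condition of Theorem~\ref{thm:Sep}.
\end{ex}

\subsection{Quasi-isometries in dimension two}

Assume now that $\Gamma$ is triangle-free and that $W$ is one-ended. Then $\Delta$ is connected with at least one edge, and it is triangle-free because $W$ has asymptotic dimension at most two. If $A=\Z^2$, then $W$ is virtually $\Z^2$ and the previous case applies. So we assume that $\Delta$ has at least three vertices.

A \emph{maximal product} of $W$ or $A$ is a coset of $\gp{E} \times \gp{E^\perp}$, where $E=E^{\perp \perp}$ and both factors are infinite. It is a product of two regular trees. A tree that is not a line is called \emph{branching}. In $A$, at least one of the two trees is branching. We use two known results.
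\begin{itemize}
	\item Up to finite Hausdorff distance, $\Phi$ induces a bijection between the maximal products of $W$ and those of $A$. This is due to Oh \cite{Oh}, building on \cite{BKS,HuaFlats}; see also \cite{CDEK}.
	\item The factors of two corresponding maximal products can be matched, lines with lines, in such a way that, for each pair of branching factors, $\Phi$ intertwines the two projections with a quasi-isometry, up to a bounded error \cite{KKL}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:Sep} for quasi-isometric groups.]
Let $z= \alpha v \alpha^{-1}$ be elementary and set $\Theta:= \lk(v)^\perp$. The maximal product $\alpha \gp{\Theta \ast \lk(v)}$ corresponds to some $y \gp{F \ast F^\perp}$, with $F$ matched with $\Theta$. Fibres of the projections onto branching factors correspond to one another. So (I) holds if $|\Theta| \geq 2$. If $\Theta=\{v\}$, then $F$ is a closed pair and $\Phi(y\gp{F}) \asymp \alpha \gp{v}$, so (II) holds. Thus every $z$ is located.

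Let $s,t$ be two non-adjacent vertices. First, assume that they have at most one common neighbour. Then $\gp{s,t}$ is Morse \cite{Tran}, so its image is at finite Hausdorff distance from a geodesic line. Choose a hyperplane crossing this line. No non-trivial power of $st$ stabilises a maximal product, so both ends of $\Phi(\gp{s,t})$ move away from every maximal product, hence from our hyperplane. Lemma~\ref{lem:Criterion} applies.

Otherwise, set $E:= \{s,t\}^{\perp \perp}$. The maximal product $\gp{E \ast E^\perp}$ corresponds to some $\alpha \gp{\Theta \ast \Theta^\perp}$, with $E$ matched with $\Theta$. If $E=\{s,t\}$, then $\Theta$ is a vertex $v$, and $(1,E)$ locates $\alpha v \alpha^{-1}$ as in (II). We conclude by Lemma~\ref{lem:Closed}(i).

If $|E| \geq 3$, then $\Phi(\gp{s,t})$ projects to a quasi-geodesic in the tree $\alpha \gp{\Theta}$. Choose an edge of this tree separating its two ends. The corresponding hyperplane cuts $\Phi(\gp{s,t})$. Let it be dual to $z$, located by $(y,F)$ as above. If the last assumption of Lemma~\ref{lem:Criterion} failed, we would be in case (II) with $\{s,t\} \subset F^\perp$. Then $F \subset E^\perp$, so $y \gp{F}$ would project to a point of $\gp{E}$. This is impossible, since $\Phi(y\gp{F})$ is at finite Hausdorff distance from a line of $\alpha \gp{\Theta}$. So Lemma~\ref{lem:Criterion} applies.
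\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Satellite}.]
Assume that $C(\Gamma)$ is quasi-isometric to a right-angled Artin group. Two non-adjacent vertices are separated by a virtual factor $S$, and one of them, say $s$, is isolated in $\Gamma \setminus S$. The link of $s$ has no edge and, by one-endedness, at least two vertices. So $\lk(s) \subset S^\infty$, and $s$ is a satellite of a vertex of $(S^\infty)^\perp$.

The converse is contained in \cite{CDEK}; let us explain how. Call \emph{twins} two vertices with the same link. By \cite[Corollary~4.14]{CDEK}, a one-ended right-angled Coxeter group with a triangle-free graph is quasi-isometric to a right-angled Artin group as soon as every vertex has a twin or is a satellite of two vertices. Let $K$ be the clique of the non-satellites. We verify this property in the graph $\tilde{\Gamma}$ of Fact~\ref{fact:Double}. Let $a \in \Gamma \setminus K$ be a satellite of $b$, with $\lk(b)$ maximal. If $b \in K$, then $a$ and $bab$ are twins in $\tilde{\Gamma}$. Otherwise $b$ has a twin, possibly $a$, and we conclude because inclusions between links of vertices of $\Gamma \setminus K$ persist in $\tilde{\Gamma}$.
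\end{proof}

\section{Rigid graphs}\label{section:Rigid}

This section contains the proof of Theorem~\ref{thm:Rigid}. We fix a rigid graph $\Gamma$ and set $W:=C(\Gamma)$. For panels $F,F'$, the symbols $L,O$ and $L',O'$ are as in Definition~\ref{def:Rigid}.

\subsection{The structure of panels}

By definition, $\partial O$ is the join of $L$ with the clique $F \setminus F^\circ$. So every subgraph of $F$ that is not a clique meets $F^\circ$. The link of a vertex of $F^\circ$ lies in $F \cup L$; in particular, $L=F^\perp$. Notice also that no clique separates $\Gamma$, since $O$ would be empty.

\begin{lemma}\label{lem:Panels}
Let $F \neq F'$ be two panels. Then $F^\circ \cap F' = \emptyset$. If an edge connects $F^\circ$ and $F'^\circ$, then $F^\circ \subset L'$, $F'^\circ \subset L$ and $F' \subset \st(F)$.
\end{lemma}

\begin{proof}
Suppose that $F^\circ$ meets $F'$. Then $L' \subset F \ast L$. Assume that $L'$ meets $F$. As $L'$ has no cone vertex, $L' \cap F$ is not a clique, so it meets $F^\circ$. Hence $F' \subset F \ast L$ and $O \subset O'$. Because $F$ has no induced square, $F' \cap F$ is a clique. So $F' \cap L$ is not a clique, and it contains a vertex of $F'^\circ$. But every vertex of $L$ has a neighbour in $O \subset O'$, a contradiction. Therefore $L' \subset L$, and $F \subset F'$. In particular $F$ meets $F'^\circ$, and by symmetry $F' \subset F$, which is absurd.

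Now let $a \in F^\circ$ and $b \in F'^\circ$ be adjacent. By the first assertion, $b \in L$. So $F^\circ \subset \lk(b) \subset F' \cup L'$, hence $F^\circ \subset L'$. Symmetrically, $F'^\circ \subset L$. Finally, $F' \subset \lk(a) \subset \st(F)$.
\end{proof}

\begin{lemma}\label{lem:Star}
If any two non-adjacent vertices are separated by a virtual factor, then $(\ast)$ holds.
\end{lemma}

\begin{proof}
Let $S$ be a separating virtual factor, with panel $F$. All the vertices outside $S \cup F^\circ$ lie in the component of $\Gamma \setminus S$ that contains $O$. So, of two vertices separated by $S$, one lies in $F^\circ$. This shows that $K$ is a clique.

Assume that a panel $F$ contains an induced cycle of length $\geq 5$. As $F \setminus F^\circ$ is a clique, this cycle has two non-adjacent vertices in $F^\circ$. A virtual factor $S$ separating them has $F$ as its panel, by the previous paragraph and Lemma~\ref{lem:Panels}. So $S \cap F$ is a clique, and it cannot disconnect the cycle. This is a contradiction.
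\end{proof}

Until the end of the proof of Theorem~\ref{thm:Rigid}, we assume that $(\ast)$ holds. By Lemma~\ref{lem:Panels}, the interiors of the panels partition $\Gamma \setminus K$, and $F \cap K = F \setminus F^\circ$.

\begin{lemma}\label{lem:CentL}
For every panel $F$, the centraliser in $W$ of a finite-index subgroup of $\gp{L}$ is $\gp{F}$.
\end{lemma}

\begin{proof}
We claim that every irreducible join factor of $L$ has at least three vertices. Otherwise, $L=\{a,b\} \ast L_0$ with $a,b$ non-adjacent. Since $K$ is a clique, we may assume that $a \in F'^\circ$ for some panel $F' \neq F$, and Lemma~\ref{lem:Panels} applies. We have
$$\st(F) \setminus \{b\} \subset \st(a) \subset \st(F').$$
A vertex of $F^\circ \subset L'$ has a neighbour in $O'$, which can only be $b$. So $F' \subset \st(F) \setminus \{b\}$, and $a$ is a cone vertex of $F'$. Therefore $F' \setminus \{a\}$ is not a clique, and it meets $F'^\circ$. But a vertex of $F'^\circ \setminus \{a\}$ lies in $L_0$, so it is adjacent to $b \in O'$. This contradiction proves the claim.

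Apply Proposition~\ref{prop:Centraliser} to a cyclically reduced element of our subgroup with support $L$. An element of the centraliser is then the product of an element of $\gp{F}$ with, for each irreducible factor $L_i$, a power of an element with support $L_i$. This power has a finite-index centraliser in $\gp{L_i}$, which is not virtually cyclic. So it is trivial.
\end{proof}

Let $N$ be the kernel of the retraction $W \to \gp{K}$. Let $\mathcal{P}$ be the graph whose vertices are the pairs $\xi=(k \gp{K \cap \st(F)},F)$, where $k \in \gp{K}$ and $F$ is a panel. Two pairs are adjacent if their cosets intersect and their panels are distinct with adjacent interiors. Set
$$W_\xi := k \gp{F} k^{-1}, \qquad H_\xi := N \cap W_\xi.$$
Thus $W_\xi = H_\xi \rtimes \gp{F \cap K}$. The group $H_\xi$ is infinite and virtually free, and its Euler characteristic is $2^{|F \cap K|} \chi(F)$.

\begin{lemma}\label{lem:N}
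The group $N$ is the graph product of the $H_\xi$ over $\mathcal{P}$. If $\xi,\eta$ are adjacent, then $W_\xi$ and $W_\eta$ commute. A family of panels is concentrated if and only if the vertices of $\mathcal{P}$ lying over it form a clique.
\end{lemma}

\begin{proof}
The last two assertions follow from Lemma~\ref{lem:Panels}. For the first one, we use Fact~\ref{fact:Double}. To $\xi$ as above, attach the block of the vertices $jaj^{-1}$ of $\tilde{\Gamma}$ with $j \in k \gp{K \cap \st(F)}$ and $a \in F^\circ$. This block generates $H_\xi$. Since $\lk(a) \subset \st(F)$ for $a \in F^\circ$, the blocks partition $\tilde{\Gamma}$. An edge between two distinct blocks can occur only if the corresponding vertices of $\mathcal{P}$ are adjacent.

Conversely, let $F \neq F'$ have adjacent interiors, and let $a \in F^\circ$, $b \in F'^\circ$. By Lemma~\ref{lem:Panels}, $a$ and $b$ are adjacent and $\st(F) \cup \st(F') \subset \lk(a) \cup \lk(b)$. So, for $j \in \gp{K \cap \st(F)}$ and $j' \in \gp{K \cap \st(F')}$, the element $j^{-1}j'$ is a product of generators in $K$ each commuting with $a$ or with $b$. Hence $\{jaj^{-1},j'bj'^{-1}\}$ is a $\gp{K}$-conjugate of the edge $\{a,b\}$. Thus adjacent blocks span a join.
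\end{proof}

\subsection{Constructing right-angled Artin groups}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:Rigid}.]
Each $H_\xi$ is biLipschitz equivalent to $\Z$ or to $\mathbb{F}_2$, see \cite{Whyte} for the latter case. So the first assertion of (3) follows from Lemmas~\ref{lem:N} and~\ref{lem:Change}(ii).

For (1) and (2), we use the following consequence of Lemma~\ref{lem:Change}(iii): a graph product of virtually free groups in which the non-free vertex-groups lie on a clique is virtually a right-angled Artin group.

If the Euler characteristic of $H_\xi$ is an integer $1-r$, then a free subgroup of index $n$ in $H_\xi$ has the same rank as a subgroup of index $n$ in $\mathbb{F}_r$. So $H_\xi$ is strongly commensurable to $\mathbb{F}_r$. Lemma~\ref{lem:Change}(i) allows us to replace all these vertex-groups with free groups, which proves sufficiency in (1).

For (2), let $\xi$ lie over $F$. If $F$ has a clique of size $>|F \cap K|$, set $B_\xi := H_\xi$. Otherwise, being chordal, $F$ has a proper colouring with $|F \cap K|$ colours. This gives a retraction $W_\xi \to \gp{F \cap K}$ that is injective on finite subgroups. Let $B_\xi$ be its kernel, which is free. In both cases, $B_\xi$ acts simply transitively on $W_\xi / \gp{F \cap K}$.

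Let $N'$ be the graph product of the $B_\xi$ over $\mathcal{P}$. By Lemma~\ref{lem:N}, the inclusions define a morphism $N' \to W$. Consider the Cayley graphs of $N$ and $N'$ with respect to the unions of their vertex-groups, and fill in the triangles and squares given by the defining relations. We get two simply connected complexes. The first one has vertex-set $W/ \gp{K}$, and $W$ acts on it. The orbit map $N' \to W/\gp{K}$ induces a bijection between the edges, triangles and squares at the two base vertices. By equivariance, it is a covering, hence a bijection. So $N'$ embeds into $W$ with index $2^{|K|}$. Under the assumption of (2), $N'$ is virtually a right-angled Artin group.
\end{proof}

\subsection{The integrality obstruction}

A \emph{region} is a coset $R=y \gp{\st(F)}$, considered together with its panel $F$.

\begin{lemma}\label{lem:Sides}
The sides of $R$ are in natural bijection with $y \gp{F} / \gp{F \cap K}$. Moreover, one can attach to each $x \in W$ a side $\sigma_R(x)$ in such a way that:
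\begin{itemize}
	\item some ray from $x$, along which the distance to $R$ increases at each step, defines $\sigma_R(x)$;
	\item for every generator $a$, we have $\sigma_R(xa)= \sigma_R(x)$ unless $x \in R$ and $a \in F^\circ$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $y=1$, and we use Section~\ref{section:Coarse} with $P= \st(F)$. The only plateau of height $0$ is $R$. Its exits are indexed by $\gp{P}/\gp{\partial O} = \gp{F}/ \gp{F \cap K}$. By Lemma~\ref{lem:Tree}, so are the components of $X_1$.

Let $x=pw$ have positive height, and let $c \in O$ be a first letter of $w$. Then $H_x \subset P \cap \lk(c) \subset \partial O$. So every $S \subset S_x$ satisfies $S^\infty \subset L \cap \lk(c)$. In particular, $S_x \neq \Gamma$. Moreover, $S$ does not separate $\Gamma$: otherwise $(S^\infty)^\perp$ would be a panel containing $F \cup \{c\}$, contradicting Lemma~\ref{lem:Panels}. By Lemma~\ref{lem:Visual}(i), the plateau of $x$ has exactly one exit. It follows from Lemma~\ref{lem:Tree} that, for $n \geq 1$, each component of $X_n$ contains exactly one component of $X_{n+1}$. So the sides correspond to the components of $X_1$.

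For any $x=pw$, let $\sigma_R(x)$ be the side indexed by $p \gp{\partial O}$. If $x \notin R$, it corresponds to the component of $x$ in $X_1$. The two properties follow.
\end{proof}

From now on, $W$ is commensurable to $A=A(\Delta)$, and $G, \Phi$ are as in Section~\ref{section:Comm}. For a region $R=y \gp{\st(F)}$, set
$$G_R := G \cap y \gp{F} y^{-1}, \qquad B_R := Z_A(G \cap y \gp{L} y^{-1}).$$
By Lemma~\ref{lem:CentL}, $B_R \cap G = G_R$. So $B_R$ is torsion-free and virtually free, hence free.

\begin{lemma}\label{lem:Assign}
One can assign to each elementary element $z$ a region $R(z)$ such that $z \in B_{R(z)}$ and such that $Y_z$ lies in a neighbourhood of $\Phi(R(z))$ whose radius does not depend on $z$.
\end{lemma}

\begin{proof}
Let $h$ be a proxy of $z$, and let $(y,E)$ be the pair given by Lemma~\ref{lem:Proxy}. Some $S$ with $S^\infty \subset E^\perp$ separates $\Gamma$. Indeed, this follows from Corollary~\ref{cor:Cut} in case (I), as a hyperplane has at least two sides, and from Lemma~\ref{lem:Closed}(i) in case (II). So $E$ lies in the panel $F:=(S^\infty)^\perp$. Set $R(z):=y \gp{\st(F)}$.

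The group $G \cap y \gp{L} y^{-1}$ commutes with $h$, hence with $z$. Since $E$ meets $F^\circ$, we have $\st(E) \subset \st(F)$. So $Z_G(z)=Z_G(h)$ stabilises $R(z)$, and $Y_z$ lies in a neighbourhood of $\Phi(R(z))$. Finally, there are finitely many $G$-conjugacy classes of elementary elements. We get a uniform radius by making these choices for representatives and translating them.
\end{proof}

Let $\bar{\pi}_z(x)$ be the value of $\pi_z \circ \Phi$ on the side $\sigma_{R(z)}(x)$. For $x,x' \in W$, we write $x \sim x'$ if $\bar{\pi}_z(x)= \bar{\pi}_z(x')$ for every elementary $z$. By Lemma~\ref{lem:Sides}, $x \sim xk$ for every $k \in \gp{K}$. Also, $\bar{\pi}_z$ is constant on $x\gp{F}$ unless $R(z)$ is the region $x \gp{\st(F)}$.

\begin{lemma}\label{lem:Finite}
The classes of $\sim$ are finite.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:Sides} and~\ref{lem:Assign}, there exists $r$ with the following property: for all $x$ and $z$, we have $\bar{\pi}_z(x)= \pi_z(\Phi(u))$ for some $u$ at distance $\leq r$ from $x$. By (\ref{eq:Distance}),
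$$\sum_z |\bar{\pi}_z(x) - \pi_z(\Phi(x))| \leq \sum_{d(u,x) \leq r} d(\Phi(u),\Phi(x)) \leq c$$
for a constant $c$ independent of $x$. Using (\ref{eq:Distance}) again, $x \sim x'$ implies that $d(\Phi(x),\Phi(x')) \leq 2c$.
\end{proof}

\begin{prop}\label{prop:Move}
Let $F$ be a panel. Assume that $2^{|F \cap K|} \chi(F) \notin \Z$; or that $G \leq A \leq W$ and that $F$ has a clique of size $>|F \cap K|$. Then, for every $x \in W$, there exists a non-trivial $f \in N \cap \gp{F}$ such that $x \sim xf$.
\end{prop}

\begin{proof}
Set $R:=x \gp{\st(F)}$ and $B:=B_R$. We first check that $B$ is parabolic. If it is not cyclic, this is Fact~\ref{fact:DKR}. In any case, the infinite set $x \gp{F}$ is not contained in one class, so $R=R(z)$ for some $z$. If $B$ is cyclic, it follows that $B= \gp{z}$.

Write $B= \alpha \gp{\Theta} \alpha^{-1}$ and $Y:= \alpha \gp{\st(\Theta)}$, so that $Y \asymp B \cdot Z_A(B)$. The group $G \cap Z_A(B)$ contains $G \cap x \gp{L} x^{-1}$. It also centralises a power of $x ab x^{-1}$, for non-adjacent vertices $a \in F^\circ$ and $b \in F$, so it lies in $x \gp{\st(F)} x^{-1}$. Hence $\Phi(R) \asymp Y$. We identify the sides of $R$ with those of $Y$. The action of $G_R$ on these sides thus extends to $B$.

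The projection $\rho : A \to \alpha \gp{\Theta}$ is $B$-equivariant and varies only along edges of $Y$. It induces a $B$-equivariant map $\bar{\rho}$ from the set of sides to $\alpha \gp{\Theta}$. Since $B$ acts simply transitively on the latter, all the fibres of $\bar{\rho}$ have the same cardinality $m$. Let $n$ be the index of $G_R$ in $x \gp{F} x^{-1}$. Counting the $G_R$-orbits of sides in two ways, with the help of Lemma~\ref{lem:Sides}, we find
$$m \cdot [B:G_R] = \frac{n}{2^{|F \cap K|}}.$$
The Euler characteristic of $G_R$ is both $n \chi(F)$ and $[B:G_R] (1- \mathrm{rank}(B))$. Therefore
$$1- \mathrm{rank}(B) = m \cdot 2^{|F \cap K|} \chi(F).$$
Under our first assumption, this forces $m \geq 2$. Under the second one, $B$ is a torsion-free subgroup of $x \gp{F} x^{-1}$ by Lemma~\ref{lem:CentL}. Its index $m 2^{|F \cap K|}$ is then divisible by the order of every finite subgroup of $\gp{F}$, so $m \geq 2$ again.

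Hence some side distinct from $\sigma_R(x)$ has the same image under $\bar{\rho}$. It is $\sigma_R(xf)$ for a non-trivial $f \in N \cap \gp{F}$. Let $z$ be elementary. If $R(z) \neq R$, we already know that $\bar{\pi}_z(x)= \bar{\pi}_z(xf)$. If $R(z)=R$, then $z \in B$. By Lemma~\ref{lem:Parabolic}, $\pi_z$ is the projection onto a line of $\alpha \gp{\Theta}$. So it factors through $\rho$, and again $\bar{\pi}_z(x)= \bar{\pi}_z(xf)$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:Rigid}.]
We may assume that $\Gamma$ is not a clique, so $W$ is one-ended. In all three items, $(\ast)$ follows from Theorem~\ref{thm:Sep} and Lemma~\ref{lem:Star}.

Consider the family of panels in (1), or the family in (2) when $A \leq W$. Let $\xi = (k \gp{K \cap \st(F)},F)$ lie over one of its members. For every $x \in N$, Proposition~\ref{prop:Move} applied to $xk$ gives
$$x \sim xk \sim xkf \sim x \cdot kfk^{-1}, \quad \text{with } kfk^{-1} \in H_\xi \setminus \{1\}.$$
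If the family is not concentrated, Lemma~\ref{lem:N} provides two distinct non-adjacent such vertices $\xi$ and $\eta$. Using them alternately, we find in the class of $1$ arbitrarily long reduced words of the free product $H_\xi \ast H_\eta \leq N$. This contradicts Lemma~\ref{lem:Finite}.
\end{proof}

\subsection{Blow-ups}

\begin{proof}[Proof of Corollary~\ref{cor:Parity}.]
Since $\mathrm{Out}(A(\Pi))$ is finite, no star separates $\Pi$, and $\lk(u) \subset \st(v)$ only if $u=v$ \cite{Ser}. So $\Pi \setminus \st(v)$ is connected, has at least two vertices, and contains a neighbour of each vertex of $\lk(v)$. Consequently, if $T \subset \st(v)$ and $T \neq \lk(v)$, then every blow-up of $\Pi \setminus T$ is connected.

Let $S$ be a separating virtual factor of $\Gamma:= \Pi(m)$, and let $T$ be the set of the vertices of $\Pi$ whose classes are contained in $S$. Then $\Gamma \setminus S$ is a blow-up of $\Pi \setminus T$. If the class of some $u \in T$ contained a cone vertex of $S$, we would have $u \in T \subset \st(u)$, which is impossible. So the classes of the vertices of $T$ lie in $S^\infty$. Choose $v$ whose class meets $(S^\infty)^\perp$. Then $T \subset \lk(v)$, hence $T= \lk(v)$. It follows that $F$ is the class of $v$, that $L$ is the blow-up of $\lk(v)$, and that $O$ is connected with $\partial O=L$.

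Conversely, the link of a class of size $\geq 2$ is a separating virtual factor. So $\Gamma$ is rigid, its panels are the classes of size $\geq 2$, and $K$ is the union of the classes of size $1$. The class of $v$ has Euler characteristic $1-m_v/2$. The three assertions now follow from Theorem~\ref{thm:Rigid}, the last one because $\Pi$ is not a clique.
\end{proof}

\section{Encoding the commensurability problem}\label{section:Universal}

In this last section, we prove Theorem~\ref{thm:Universal}.

\subsection{The construction}

Start from a pentagon with successive vertices $x,p,q,q',p'$. For each $u \in \{p,q,q',p'\}$, add a vertex $\hat{u}$ adjacent to $u$. Then add a vertex $t$ adjacent to the four vertices $\hat{u}$. Call this graph $\Pi_0$. Let $\Pi$ be obtained by gluing two copies $\Pi_1,\Pi_2$ of $\Pi_0$ along $\st(x)=\{p,x,p'\}$. The other vertices of $\Pi_i$ carry an index $i$. The graph $\Pi$ has girth five.

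Set $H_i := (A(\Lambda_i) \times \Z) \ast \Z$. Let $D$ be the graph product over $\Pi$ with vertex-groups
$$D_{t_i}= \Z/2\Z, \quad D_{q_i}=H_i, \quad D_x= \mathbb{F}_3, \quad D_u= \mathbb{F}_2 \text{ for the other vertices}.$$
Thus $D$ is also a graph product of $|\Lambda_1|+|\Lambda_2|+31$ infinite cyclic groups and two groups of order two. Replacing each infinite cyclic group with an infinite dihedral group yields a right-angled Coxeter group $C(\Gamma)$ with the announced number of generators. By Lemma~\ref{lem:Change}(i), it is commensurable to $D$.

\begin{lemma}\label{lem:Hi}
If $A(\Lambda_1)$ and $A(\Lambda_2)$ are commensurable, then $H_1$ and $H_2$ are strongly commensurable. Conversely, if $H_1$ and $H_2$ are commensurable, then so are $A(\Lambda_1)$ and $A(\Lambda_2)$.
\end{lemma}

\begin{proof}
If $M$ has index $n_i$ in $A(\Lambda_i)$, then $M \times \Z$ embeds with index $n_1n_2$ into both groups $A(\Lambda_i) \times \Z$. We conclude by Lemma~\ref{lem:Change}(i).

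Conversely, by Kurosh's theorem, the one-ended free factors of a finite-index subgroup of $H_i$ are isomorphic to finite-index subgroups of $A(\Lambda_i) \times \Z$. So these two products share a finite-index subgroup $M$. Write $A(\Lambda_i)=A_i \times \Z^{r_i}$, where $A_i$ is a right-angled Artin group with trivial centre. The centre of $M$ has rank $r_i+1$, and the quotient of $M$ by its centre has finite index in $A_i$. So $r_1=r_2$, and $A_1,A_2$ are commensurable.
\end{proof}

Assume that $A(\Lambda_1)$ and $A(\Lambda_2)$ are commensurable. By Lemmas~\ref{lem:Hi} and~\ref{lem:Change}(i), we can replace $H_2$ with $H_1$. By Lemma~\ref{lem:Change}(iii), the resulting group has index two in the corresponding graph product over $\Pi_0$, in which $x$ is labelled by $\mathbb{F}_2$. In the latter group, the kernel of the retraction onto $\gp{t}$ is a right-angled Artin group. This proves one implication of Theorem~\ref{thm:Universal}.

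\subsection{Reading the two groups back}

By Lemma~\ref{lem:Hi}, it remains to prove:

\begin{prop}
If $D$ is commensurable to a right-angled Artin group $A$, then $H_1$ and $H_2$ are commensurable.
\end{prop}

We will recover vertices of $A$ as intersections of product regions, an idea that comes from \cite{BKS,HuaOut}.

\begin{proof}
Let $G$ be a finite-index subgroup of both $D$ and $A$. Let $g \in D$ and let $u \neq t_1,t_2$ be a vertex of $\Pi$. Both $D_u$ and $\gp{\lk(u)}$ are free products that are not virtually cyclic, and $\lk(u)^\perp = \{u\}$. By Proposition~\ref{prop:Centraliser}, each of these two groups is the centraliser in $D$ of every finite-index subgroup of the other. Set
$$P(g,u):= Z_A(G \cap g \gp{\lk(u)} g^{-1}).$$
This is the set of the elements of $A$ having a positive power in $G \cap gD_ug^{-1}$. Its centre is trivial, so it is a parabolic subgroup $\alpha \gp{\Theta} \alpha^{-1}$ by Fact~\ref{fact:DKR}. Its normaliser is its product with its centraliser. So every element of this normaliser has a positive power in $G \cap g \gp{\st(u)} g^{-1}$.

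Let $Y(g,u):= \alpha \gp{\st(\Theta)}$. By Lemma~\ref{lem:Parabolic}, this is the set of the $\beta \in A$ such that $\beta^{-1}P(g,u) \beta$ is standard, and it is an orbit of the normaliser of $P(g,u)$. The same lemma has two more consequences. A hyperplane dual to $z$ crosses $Y(g,u)$ if and only if $z$ normalises $P(g,u)$. And, if $u,u'$ are adjacent, then $P(g,u') \leq \alpha \gp{\Theta^\perp} \alpha^{-1}$, so $Y(g,u)$ and $Y(g,u')$ intersect.

\begin{claim}\label{claim:Vertex}
For $g \in D$ and $i \in \{1,2\}$, the five sets $Y(g,u)$, $u \in \{x,p,q_i,q_i',p'\}$, have a unique common vertex $\phi(g,i)$. Moreover, $\phi(gt_i,i)= \phi(g,i)$.
\end{claim}

Uniqueness holds because the stars of these five vertices have empty intersection and $A$ is torsion-free.

The kernel $D'$ of $D \to D_{t_i}$ is a graph product over the graph $\Pi'$ made of two copies of $\Pi \setminus \{t_i\}$ glued along $\lk(t_i)$. Its vertex-groups are the $D_u$ and the $t_iD_ut_i$. Let $\Xi \subset \Pi'$ be the union of the two copies of $\Pi_i \setminus \{t_i\}$. It consists of two pentagons connected by four paths of length two. One checks directly that $\Pi'$ has girth five, that a vertex of $\Pi' \setminus \Xi$ has at most one neighbour in $\Xi$, and that $\Xi$ is not separated by a subgraph contained in the star of one of its own vertices.

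To $\xi \in \Xi$ corresponds a subgroup $P_\xi$ of the form $P(g,u)$ or $P(gt_i,u)$, and a convex set $Y_\xi$. It suffices to show that the $Y_\xi$ pairwise intersect. Otherwise, two of them are separated by a hyperplane, dual to some $z$. Let $\Sigma$ be the set of the $\eta \in \Xi$ such that this hyperplane crosses $Y_\eta$. As adjacent vertices give intersecting sets, $\Sigma$ separates $\Xi$. In particular, it is not a clique.

Some non-trivial power of $z$ lies in $G \cap D'$ and in all the subgroups $g \gp{\st(\eta)} g^{-1}$ with $\eta \in \Sigma$, where stars are taken in $\Pi'$. So these stars have a non-empty intersection. Since $\Sigma$ contains two non-adjacent vertices, this intersection is a single vertex $\omega$, and $\omega \in \Xi$. Then $z \in P_\omega$, so $\omega \in \Sigma \subset \st(\omega)$. Such a subgraph does not separate $\Xi$. This contradiction proves Claim~\ref{claim:Vertex}.

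\begin{claim}\label{claim:Rotate}
Let $g \in D$, $j \in \{1,2\}$ and $b \in P(g,x)$. There exist $f \in D_x$ and $k \in \{1,2\}$ such that $b \cdot \phi(g,j)= \phi(gf,k)$ and such that $H_j$ and $H_k$ are commensurable.
\end{claim}

Up to conjugating the embedding of $G$ into $D$, assume that $g=1$. Set $Q:=bP(1,q_j)b^{-1}$ and $Q':=bP(1,q_j')b^{-1}$. The element $b$ centralises $P(1,p)$ and $P(1,p')$, and it normalises $P(1,x)$. So any two non-trivial elements $\gamma \in Q \cap G$ and $\gamma' \in Q' \cap G$ commute and satisfy
$$\gamma \in \gp{\lk(p)} \setminus D_x, \qquad \gamma' \in \gp{\lk(p')} \setminus D_x.$$
In particular, $\gamma' \notin \gp{\st(p)}$. By Proposition~\ref{prop:Centraliser}, it follows that $\gamma \in yD_uy^{-1}$ for some $u \in \lk(p)$ and $y \in \gp{\lk(p)}$. Similarly, $\gamma' \in y'D_{u'}y'^{-1}$ for some $u' \in \lk(p')$ and $y' \in \gp{\lk(p')}$. As $\gamma' \in y \gp{\st(u)} y^{-1}$, Lemma~\ref{lem:Parabolic} gives
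$$u' \in \st(u) \quad \text{and} \quad y^{-1}y' \in \gp{\st(u)} \cdot \gp{\st(u')}.$$
Hence $(u,u')$ is $(x,x)$ or $(q_k,q_k')$ for some $k$. In both cases, each of $\st(u)$ and $\st(u')$ meets $\lk(p)$ only in $u$.

Let $r$ be the retraction onto $\gp{\lk(p)}$ and set $f:=r(y') \in D_x$. Applying $r$, we get $y \in fD_u$, so $\gamma \in fD_uf^{-1}$. This excludes $u=x$. Symmetrically, $y' \in f'D_{u'}$ for some $f' \in D_x$, and $f'=r(y')=f$. Thus $\gamma \in fD_{q_k}f^{-1}$ and $\gamma' \in fD_{q_k'}f^{-1}$.

Each of $\gamma,\gamma'$ determines the pair $(f,k)$ by itself, so this pair depends on neither. Therefore $Q \leq P(f,q_k)$ and $Q' \leq P(f,q_k')$. The same argument applied to $b^{-1}$ shows that $b^{-1}P(f,q_k)b$ lies in some $P(e,q_l)$ with $e \in D_x$. It contains $P(1,q_j)$, so $(e,l)=(1,j)$ and $Q=P(f,q_k)$. Similarly, $Q'=P(f,q_k')$. In particular, $H_j$ and $H_k$ are commensurable. Moreover, $b$ sends the five sets defining $\phi(1,j)$ to those defining $\phi(f,k)$. This proves Claim~\ref{claim:Rotate}.

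\medskip
Assume for contradiction that $H_1$ and $H_2$ are not commensurable. Let $g \in D$ and $\{i,j\}=\{1,2\}$. Both $\phi(g,i)$ and $\phi(g,j)$ lie in $Y(g,p) \cap Y(g,p')$. So $\phi(g,i)=b \cdot \phi(g,j)$ for some $b$ normalising $P(g,p)$ and $P(g,p')$. Since $\st(p) \cap \st(p')=\{x\}$, we have $b \in P(g,x)$. By Claim~\ref{claim:Rotate}, $\phi(g,i)= \phi(gf,j)$ for some $f \in D_x$.

Let $(i_n)$ be the sequence $1,2,1,2, \ldots$ Alternating the previous observation with Claim~\ref{claim:Vertex}, we construct elements
$$g_0=1, \qquad g_{n+1}=g_n t_{i_n} f_n \quad \text{with } f_n \in D_x,$$
such that the vertex $\beta:= \phi(g_n,i_n)$ does not depend on $n$. For $n<m$, the element $g_n^{-1}g_m$ has a non-trivial image under the retraction onto $\gp{t_1,t_2}$, so it does not lie in $\gp{\st(x)}$. By Lemma~\ref{lem:Parabolic}, the subgroups $P(g_n,x)$ are therefore pairwise distinct. But all the $\beta^{-1}P(g_n,x) \beta$ are standard, and $A$ has only finitely many standard subgroups. This is the desired contradiction.
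\end{proof}

\end{document}
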